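\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{warn}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\MStr}{\mathit{MString}}
\newcommand{\MU}{MU\langle 6\rangle}
\newcommand{\Bb}{\overline{B}}

\title{The string orientation splits at $n=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

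\begin{abstract}
We prove that the Ando--Hopkins--Rezk orientation $\MStr\to\tmf$ has a section after $K(2)$-localization, at every prime and in particular at $p=2$. It follows that $K(2)$-local string bordism is a retract of its $\tmf$-homology. The earlier $K(2)$-local splittings of string bordism at $p=2$, due to Laures--Schuster and Tokic, hold after smashing with an auxiliary spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$. We write $E=E_n$ for Morava $E$-theory over $k=\F_{p^n}$ and $\m$ for the maximal ideal of $E_0$. The Morava stabilizer group is $\Sn_n$, and $\G_n=\Sn_n\rtimes\Gal$ is its extension by $\Gal=\Gal(k/\F_p)$. Our main results concern $n=2$. Background on these objects and on topological modular forms can be found in \cite{DH} and \cite{DFHH}.

Anderson, Brown and Peterson \cite{ABP} showed that $ko$ is a summand of $\mathit{MSpin}$ at the prime $2$. At height two, the role of the spin orientation is played by the maps of ring spectra
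\begin{equation}\label{eq:sigma}
\MU\longrightarrow \MStr\xrightarrow{\ \sigma\ }\tmf
\end{equation}
of \cite{AHS} and \cite{AHR}. It is a long-standing question whether $\sigma$ has a section at $p=2$. Devalapurkar proved that $\sigma$ is onto in homotopy \cite{Dev1}, and he derived a section from conjectures that include one in unstable homotopy theory \cite{Dev2}. Laures analyzed the $K(1)$-local orientation in \cite{Laures}.

To our knowledge, the question has remained open even $K(2)$-locally. The closest results are at $p=2$. Laures and Schuster \cite{LS} split $L_{K(2)}\MStr$ into Morava $E$-theories after smashing with an auxiliary Thom spectrum. Tokic \cite{Tokic} obtained such splittings for $\MU$ and $\MStr$ after smashing with a finite Galois extension of the $K(2)$-local sphere. The auxiliary factor removes the torsion that makes $\tmf$ interesting, so these results do not produce a summand of string bordism itself. Our main result does.

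\begin{theorem}\label{thm:main}
At every prime $p$, the maps
\[
L_{K(2)}\MStr\longrightarrow L_{K(2)}\tmf
\qquad\text{and}\qquad
L_{K(2)}\MU\longrightarrow L_{K(2)}\tmf
\]
have sections in the homotopy category of spectra. The sections can be chosen to preserve the units.
\end{theorem}

One consequence is that $K(2)$-local string bordism is detected by $\tmf$-valued characteristic numbers.

\begin{corollary}\label{cor:main}
Let $X$ be any spectrum.
\begin{enumerate}
\item The Hurewicz map
\[
L_{K(2)}(\MStr\wedge X)\longrightarrow L_{K(2)}(\tmf\wedge\MStr\wedge X)\simeq L_{K(2)}(\tmf\wedge \mathit{BString}_+\wedge X)
\]
is a split monomorphism.
\item The $K(2)$-local Hurewicz maps of $X$ for $\MU$, $\MStr$ and $\tmf$ have the same kernel. The three $K(2)$-local Adams spectral sequences for $X$ agree from $E_2$ on.
\end{enumerate}
\end{corollary}

\begin{rem}
These statements are $K(2)$-local, and the question for the connective spectra is not settled here. We also do not identify the complementary summand, beyond the fact that it is a retract of $L_{K(2)}(\tmf\wedge\mathit{BString}_+)$. The substance of Theorem~\ref{thm:main} is at $p=2$ and $p=3$. For $p\geq5$ it is a relative of the known $K(n)$-local splitting of $BP$ \cite{HSa}.
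\end{rem}

The last step of the method comes from the construction of the duality resolution for $\G_2^1$ by Beaudry, Bobkova and Henn \cite{BBH}, which builds on \cite{Henn}. At $p=2$ one cannot average over $\Gal$ with coefficients in $\Z_2$. They work instead with Galois-twisted modules over $\W=W(\F_4)$. This ring has an element of trace one, namely $-\zeta$ for $\zeta$ a primitive cube root of unity, and the operator
\[
x\longmapsto -(\zeta x+\bar\zeta\,\bar x)
\]
takes the place of the average. At the end of their construction, they recognize an equivalence out of $\Sigma^{48}E^{hG_{48}}$ by Nakayama's Lemma for a pro-$2$ subgroup of $\G_2$, following \cite{BG}.

We use the second step, and our averaging resembles the first, with $\W$ replaced by $E_0\MU$ and with $\Gal$ replaced by the infinite set $\G_2/G_{48}$. The algebraic result which makes this possible is the following. Inertia groups are defined in Section~\ref{sec:twisted}.

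\begin{theorem}\label{thm:alg}
Let $n=2$ and $\Bb=E_0\MU/\m$.
\begin{enumerate}
\item All inertia groups of the action of $\G_2$ on $\Bb$ are finite.
\item If $p=2$ and $H$ is an open subgroup containing $G_{48}$, there is an element $b\in\Bb^H$ with $\sum_{g\in\G_2/H}gb=1$.
\item The map $\Bb\to E_0\tmf/\m$ induced by \eqref{eq:sigma} is onto.
\end{enumerate}
\end{theorem}

We lift such elements to homotopy classes and make them compatible as $H$ shrinks to $G_{48}$. Averaging against the resulting system gives a map from $L_{K(2)}\tmf$ to $L_{K(2)}\MU$. Nakayama's Lemma then shows that its composite with the orientation is an equivalence. This part of the argument works at all heights and primes, and Theorem~\ref{thm:general} states it in that generality.

\subsection*{Organization of the paper}
Section~\ref{sec:background} collects the facts we use. Section~\ref{sec:alg} contains the algebra and proves Theorem~\ref{thm:alg}. Section~\ref{sec:top} carries it over to spectra and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

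\section{Background}\label{sec:background}

From now on, all spectra, smash products and colimits are $K(n)$-localized, and $E_*X=\pi_*(E\wedge X)$. We abbreviate $\G=\G_n$ and $\Sn=\Sn_n$. We write $C(-,-)$ for continuous maps, and group cohomology is continuous.

\subsection{The stabilizer group and its finite subgroups}

Let $\Gamma$ be a formal group of height $n$ over $\F_p$ whose endomorphisms are all defined over $k$. For $n=2$, we take the formal group of a supersingular elliptic curve over $\F_p$ whose Frobenius has square $-p$. The ring $\mathcal O=\mathrm{End}_k(\Gamma)$ is the maximal order of a division algebra over $\mathbb Q_p$, and $\Sn=\mathcal O^\times$. For $i\geq2$ let
\[
U_i=1+p^i\mathcal O .
\]
These are torsion-free pro-$p$ groups. They are open and normal in $\G$, and their intersection is trivial.

\begin{lemma}\label{lem:conj}
Let $F\subset\G$ be a finite subgroup whose order is not divisible by $p^{e+1}$, and let $i\geq2$. Every finite subgroup $C$ of $\Sn\cap U_{i+e}F$ is conjugate to a subgroup of $F$ by an element of $U_i$.
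\end{lemma}

\begin{proof}
Each $c\in C$ is uniquely a product $v_cf_c$ with $v_c\in U_{i+e}$ and $f_c\in F\cap\Sn$. The map $c\mapsto f_c$ is an injective homomorphism, so $|C|$ divides $|F|$. Hence the element
\[
z=\frac1{|C|}\sum_{c\in C}v_c=1+\frac1{|C|}\sum_{c\in C}(v_c-1)
\]
of the division algebra lies in $U_i$. For $d\in C$ we have $dv_c=v_{dc}f_d$. Summing over $c$ gives $dz=zf_d$, and so $z^{-1}Cz\subseteq F$.
\end{proof}

\subsection{Fixed points and transfers}

Devinatz and Hopkins \cite{DH} construct a commutative ring spectrum $E^{hH}$ for each closed subgroup $H\subseteq\G$, and $E^{h\G}$ is the $K(n)$-local sphere $S^0$. For $F$ finite,
\begin{equation}\label{eq:colim}
E^{hF}\simeq\operatorname*{hocolim}_i E^{hU_iF}.
\end{equation}
Suppose that $E_*X$ is pro-free, that is, the $\m$-adic completion of a free module. Then
\begin{equation}\label{eq:morava}
E_*(E^{hH}\wedge X)\cong C(\G/H,E_*X),\qquad (gf)(y)=g\,f(g^{-1}y).
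\end{equation}
Evaluation at $gH$ is induced by $g\colon E^{hH}\to E$ followed by the multiplication of $E$. For $a\in\pi_0(E^{hH}\wedge X)$, we write $\widehat a\in(E_0X)^H$ for its image under $E^{hH}\to E$. The Hurewicz image of $a$ in \eqref{eq:morava} is the function $gH\mapsto g\widehat a$.

Let $K\subseteq H$ be open, and let $V\subseteq K$ be open and normal in $\G$. Then $E^{hK}$ and $E^{hH}$ are the homotopy fixed points of the finite groups $K/V$ and $H/V$ acting on $E^{hV}$. So there is a transfer
\[
\tr_K^H\colon E^{hK}\longrightarrow E^{hH}.
\]
Transfers are $E^{hH}$-linear, transitive and compatible with conjugation. On \eqref{eq:morava}, $\tr_K^H$ sums over the fibers of $\G/K\to\G/H$. It sends $\widehat a$ to $\sum_{h\in H/K}h\widehat a$, and we also write $\tr_K^H$ for this algebraic trace.

When $E_*X$ is pro-free, the $E$-based Adams spectral sequence of $E^{hH}\wedge X$ has the form
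\begin{equation}\label{eq:ss}
E_2^{s,t}=H^s(H,E_tX)\Longrightarrow\pi_{t-s}(E^{hH}\wedge X),
\end{equation}
by \cite[Theorem 4.3]{BH} and Shapiro's Lemma. Its edge map is $a\mapsto\widehat a$, and it is multiplicative if $X$ is a ring spectrum. The map $S^0\to E$ is descendable \cite[Section 10]{Mathew}. Hence \eqref{eq:ss} converges strongly and has a horizontal vanishing line on a finite page.

\subsection{Twisted modules and inertia}\label{sec:twisted}

\begin{definition}
A $K(n)$-local $E_\infty$-ring $R$ is \emph{$E$-even} if $E_*R$ is pro-free and concentrated in even degrees. We then put
\[
B=E_0R,\qquad \Bb=B/\m B .
\]
A \emph{twisted module} is a $\Bb$-module $N$ with a discrete $\G$-action such that $g(bm)=g(b)g(m)$. A \emph{point} of $\Bb$ is a ring homomorphism $x\colon\Bb\to\kappa$ to an algebraically closed field. Its \emph{inertia group} is
\[
I_x=\{g\in\G\mid x\circ g=x\}.
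\]
We say that $R$ has \emph{finite inertia} if every $I_x$ is finite.
\end{definition}

The ring $\Bb$ is a $k$-algebra, and the action of $\G$ on it is discrete. An element of $I_x$ acts trivially on $k$, so $I_x\subseteq\Sn$.

\begin{lemma}\label{lem:points}
Let $H\subseteq\G$ be open. Every homomorphism from $\Bb^H$ to an algebraically closed field extends to a point of $\Bb$. If two points $x,x'\colon\Bb\to\kappa$ agree on $\Bb^H$, then $x'=x\circ h$ for some $h\in H$.
\end{lemma}

\begin{proof}
Orbits in $\Bb$ are finite, so $\Bb$ is integral over $\Bb^H$. This gives the first claim. The second holds for finite groups \cite[V, \S2, no.~2]{Bourbaki}. Apply it to $H/V$ acting on $\Bb^V$, for each open normal $V\subseteq H$, and use the compactness of $H$.
\end{proof}

\subsection{The orientation}\label{sec:orientation}

The spectrum $\MU$ has torsion-free homology concentrated in even degrees \cite{AHS}, so it is $E$-even. Let $B=E_0\MU$.

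The virtual bundle $\prod_{i=1}^3(1-L_i)$ over $(\mathbb{CP}^\infty)^3$ lifts to $BU\langle6\rangle$. It therefore has a Thom class in $\MU$-cohomology, whose image in $(E\wedge\MU)$-cohomology is $\G$-invariant. By \cite[Section 2]{AHS}, this class can be viewed as a meromorphic function on the third power of the formal group over $B$, well defined up to a unit of $E_0$. In terms of a coordinate $t$, it has the form
\begin{equation}\label{eq:cube}
s=u\cdot\frac{t(z_1+z_2)\,t(z_1+z_3)\,t(z_2+z_3)}{t(z_1)\,t(z_2)\,t(z_3)\,t(z_1+z_2+z_3)},
\end{equation}
where $u$ is an invertible power series over $B$ in $t(z_1),t(z_2),t(z_3)$. Sums are taken in the formal group.

A point $x\colon\Bb\to\kappa$ specializes $s$ to a meromorphic function $s_x$ on $\Gamma_\kappa^3$. Since the Thom class is invariant,
\begin{equation}\label{eq:invariance}
s_x(gz_1,gz_2,gz_3)\in\kappa^\times\cdot s_x(z_1,z_2,z_3)\qquad\text{for }g\in I_x .
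\end{equation}

Now let $n=2$. Let $Y$ be the set of isomorphism classes of pairs $(C,\eta)$, where $C$ is an elliptic curve over $\overline\F_p$ and $\eta$ is an isomorphism from its formal group to $\Gamma_{\overline\F_p}$. This is a profinite $\G$-set of the form $\coprod_\alpha\G/F_\alpha$, with finitely many orbits and with each $F_\alpha$ finite. We use the following facts.

\begin{enumerate}
\item[(T1)] There is an equivalence of rings $L_{K(2)}\tmf\simeq\prod_\alpha E^{hF_\alpha}$, so that $E_0\tmf\cong C(Y,E_0)$. See \cite[Section 5]{Behrens} and \cite{DFHH}.

\item[(T2)] For $p=2$ and $p=3$ there is one orbit. Its stabilizer $F$ is $G_{48}$ for $p=2$ and $G_{24}$ for $p=3$. In both cases $F$ maps onto $\Gal$, and $F\cap\Sn$ is a maximal finite subgroup of $\Sn$ that contains a conjugate of every finite $p$-subgroup of $\Sn$. For $p\geq5$ the group $\Sn$ has no $p$-torsion. See \cite{Hewett}, \cite{GHMR} and \cite{Henn}.

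\item[(T3)] For $y=(C,\eta)\in Y$, let $x_y$ be the point of $\Bb$ obtained from \eqref{eq:sigma} by evaluating at $y$. Under $\eta$, the function $s_{x_y}$ is the expansion at the origin of the rational function on $C^3$ given by the theorem of the cube. This is the defining property of the $\sigma$-orientation \cite{AHS}, which \eqref{eq:sigma} refines \cite{AHR}.
\end{enumerate}

\section{Algebraic splitting}\label{sec:alg}

\subsection{Summary of results}

We prove three statements. The first two hold at all heights and primes.

\begin{theorem}\label{thm:inertia}
The ring spectrum $\MU$ has finite inertia.
\end{theorem}

\begin{definition}
Let $R$ be $E$-even with finite inertia, and let $H\subseteq\G$ be open. A finite family of open subgroups $K_\gamma\subseteq H$ \emph{covers} $H$ if, for every point $x$, a Sylow $p$-subgroup of $I_x\cap H$ is conjugate in $H$ to a subgroup of some $K_\gamma$.
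\end{definition}

\begin{theorem}\label{thm:trace}
Let $R$ be $E$-even with finite inertia. If the $K_\gamma$ cover $H$, there are elements $b_\gamma\in\Bb^{K_\gamma}$ such that
\[
\sum_\gamma\tr_{K_\gamma}^H(b_\gamma)=1 .
\]
\end{theorem}

\begin{theorem}\label{thm:onto}
For $n=2$ and $R=\MU$, the map $\Bb\to C(Y,k)$ induced by \eqref{eq:sigma} is onto.
\end{theorem}

Together with (T1) and (T2), these results give Theorem~\ref{thm:alg}.

\subsection{The inertia groups}

We extract from $s_x$ a Laurent series with a double pole. This is the classical passage from a theta function to the Weierstrass $\wp$-function; see \cite{Breen} for cubical structures in general. It uses only logarithmic derivatives, so it works in every characteristic.

\begin{proof}[Proof of Theorem~\ref{thm:inertia}]
Fix a point $x\colon\Bb\to\kappa$. Let $D$ be the translation-invariant derivation of $\Gamma_\kappa$ with $Dt\equiv1$ modulo $t$. Let $D_i$ be $D$ acting in the $i$th variable. For a nonzero meromorphic function $f$ on $\Gamma_\kappa^3$, put
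\[
\Lambda(f)=D_2(D_3f/f).
\]
The operator $\Lambda$ turns products into sums. It vanishes on any function that is independent of $z_2$ or of $z_3$. Put
\[
\lambda=D(Dt/t)=-t^{-2}+\cdots\in\kappa((t)).
\]
From \eqref{eq:cube} and the translation invariance of $D$, we get
\[
\Lambda(s_x)=\lambda(z_2+z_3)-\lambda(z_1+z_2+z_3)+w(z_1,z_2,z_3),
\]
where $w=\Lambda(u_x)$ is a power series.

Introduce a fourth variable and form
\begin{equation}\label{eq:difference}
\Lambda(s_x)(z,z_2,z_3)-\Lambda(s_x)(z',z_2,z_3).
\end{equation}
The terms $\lambda(z_2+z_3)$ cancel. What remains lies in the localization of the power series ring at the prime ideal $(t(z_2),t(z_3))$, so we may set $z_2=z_3=0$. The result is $\wp(z)-\wp(z')$, where
\begin{equation}\label{eq:wp}
\wp(z)=-\lambda(z)+w(z,0,0)=t^{-2}+\cdots\in\kappa((t)).
\end{equation}

Let $g\in I_x\cap U_2$. It acts trivially on the tangent space of $\Gamma$, so it commutes with $D$. By \eqref{eq:invariance} it fixes $\Lambda(s_x)$, and hence it fixes $\wp(z)-\wp(z')$. Thus
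\[
\wp(gz)-\wp(z)=\wp(gz')-\wp(z'),
\]
and both sides are equal to a constant $c(g)\in\kappa$.

The map $c$ is a homomorphism from $I_x\cap U_2$ to the additive group of $\kappa$. Its kernel acts faithfully and continuously on $\kappa((t))$ and fixes the subfield $\kappa((1/\wp))$. The degree of $\kappa((t))$ over this subfield is $2$, so the kernel has order at most $2$. It follows that $g^{2p}=1$ for every $g\in I_x\cap U_2$. Since $U_2$ is torsion-free, $I_x\cap U_2$ is trivial. Therefore $I_x$ embeds in the finite group $\G/U_2$.
\end{proof}

\subsection{The construction of the traces}

When the inertia groups are trivial, the next argument is a standard one in the Galois theory of rings \cite{CHR}.

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The sum of the images of the traces is an ideal of $\Bb^H$. Suppose that it is proper. By Lemma~\ref{lem:points}, some point $x\colon\Bb\to\kappa$ vanishes on it. Replacing $x$ by a translate under $H$, we may assume that a Sylow $p$-subgroup of $I=I_x\cap H$ lies in a member $K$ of the family.

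For $h\in H/K$, let $\chi_h\colon\Bb^K\to\kappa$ be the restriction of $x\circ h$. Then
\[
\sum_{h\in H/K}\chi_h=x\circ\tr_K^H=0 .
\]
By Lemma~\ref{lem:points}, $\chi_h=\chi_1$ if and only if $h\in IK$. So $\chi_1$ occurs in the sum exactly $[I:I\cap K]$ times, and this number is prime to $p$. This contradicts the linear independence of distinct ring homomorphisms to a field.
\end{proof}

For the group $\Gal$, an element of trace one makes twisted modules cohomologically trivial. The same now holds for small open subgroups of $\G$.

\begin{corollary}\label{cor:acyclic}
Let $R$ be $E$-even with finite inertia, and let $V\subseteq U_2$ be open. Then $H^s(V,E_*R)=0$ for $s>0$, and $B^V\to\Bb^V$ is onto.
\end{corollary}

\begin{proof}
Since $V$ is torsion-free, it meets every inertia group trivially. So any open normal subgroup $V'\subseteq V$ covers $V$. Choose $b\in\Bb^{V'}$ with $\tr_{V'}^V(b)=1$.

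Let $N$ be a twisted module. The identity of $N^{V'}$ is the sum of the $V/V'$-conjugates of multiplication by $b$. Hence $N^{V'}$ is a summand of an induced $V/V'$-module, and its higher cohomology vanishes. Taking the colimit over $V'$ gives $H^s(V,N)=0$ for $s>0$.

Apply this to the twisted modules $\m^jE_tR/\m^{j+1}E_tR$. By induction, each $E_tR/\m^j$ has no higher cohomology, and the maps
\[
(E_tR/\m^{j+1})^V\longrightarrow(E_tR/\m^j)^V
\]
are onto. Both claims follow by passing to the limit over $j$.
\end{proof}

\subsection{A description of the supersingular points}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
The image is a $k$-subalgebra of $C(Y,k)$. As $k$ is finite, the image contains the characteristic function of each level set of each of its elements. By compactness, it is all of $C(Y,k)$ once it separates points. So we must show that the points $x_y$ are distinct.

Suppose that $p\leq3$. By (T2), $Y=\Sn/(F\cap\Sn)$. Let $y_0$ be the base point. For $g\in\Sn$ we have $x_{gy_0}=x_{y_0}\circ g^{-1}$, so it suffices to prove that the inertia group of $x_{y_0}$ is $F\cap\Sn$. This inertia group contains $F\cap\Sn$ and is finite by Theorem~\ref{thm:inertia}. Equality follows from the maximality in (T2).

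Suppose that $p\geq5$, and let $y=(C,\eta)$. We use $\eta$ to regard $D$ as an invariant vector field on $C$. By (T3), the expression \eqref{eq:difference} for $x_y$ is a rational function on $C^4$.

Choose a rational function $\tau$ on $C$ with a simple zero at the origin. Near $(z,0,0)$ with $z\neq0$, the function $s_{x_y}$ is a unit times $\tau(z_2+z_3)/\tau(z_2)\tau(z_3)$. Therefore \eqref{eq:difference} is regular at $(z,z',0,0)$ whenever $z,z'\neq0$. Its restriction $\Phi(z,z')$ to $z_2=z_3=0$ has expansion $\wp(z)-\wp(z')$ at the origin. In particular,
\[
\Phi(z,z')+\Phi(z',z'')=\Phi(z,z'').
\]
Fixing $z''\neq0$, we see that $\wp$ is, up to a constant, the expansion of $\Phi(-,z'')$. Thus $\wp$ is the expansion of a rational function $f$ on $C$ whose only pole is a double pole at the origin.

Since $p\ne2$, the function $Df$ has a triple pole. So $(f,Df)$ embeds $C$ as a plane cubic, and $f/Df$ is a parameter at the origin. The equation of the cubic is the relation between the Laurent series $\wp$ and $D\wp$. The isomorphism $\eta$ is determined by the fact that it matches $f/Df$ with $\wp/D\wp$. Hence $x_y$ determines $(C,\eta)$ up to isomorphism.
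\end{proof}

\section{Topological splitting}\label{sec:top}

Until the proof of Theorem~\ref{thm:main}, the height and the prime are arbitrary, and $R$ is an $E$-even ring with finite inertia. For an open subgroup $H\subseteq\G$ we write
\[
R_H=E^{hH}\wedge R .
\]
For $a\in\pi_0R_H$, let $\overline a\in\Bb^H$ be the reduction of $\widehat a$.

The first step is to lift the traces of Theorem~\ref{thm:trace}. An invariant of $\Bb$ need not lift to a homotopy class, but a power of it does. The spectral sequence argument is the one used for $F$-isomorphism theorems in \cite{MNN}.

\begin{lemma}\label{lem:powers}
Let $H\subseteq\G$ be open. There is a power $q$ of $p$ such that, for every $b\in\Bb^H$, we have $b^q=\overline a$ for some $a\in\pi_0R_H$.
\end{lemma}

\begin{proof}
Let $V=H\cap U_2$, and let $P$ be a Sylow $p$-subgroup of $Q=H/V$. By Corollary~\ref{cor:acyclic}, $b$ lifts to some $b'\in B^V$. The element
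\[
\frac1{[Q:P]}\sum_{g\in Q/P}g\Big(\prod_{h\in P}hb'\Big)\in B^H
\]
reduces to $b^{|P|}$.

By Corollary~\ref{cor:acyclic} and a transfer argument, $|P|$ annihilates $H^s(H,E_*R)$ for $s>0$. So in the spectral sequence \eqref{eq:ss} for $R_H$, every $c\in E_r^{0,0}$ satisfies
\[
d_r(c^{|P|})=|P|\,c^{|P|-1}d_r(c)=0 .
\]
Because of the vanishing line, only finitely many differentials can be nonzero on the zero line. Hence there is an $N$ such that $c^{|P|^N}$ is a permanent cycle for every $c\in B^H$. Take $q=|P|^{N+1}$.
\end{proof}

\begin{prop}\label{prop:transfer}
If the subgroups $K_\gamma$ cover $H$, then the sum of the transfers
\[
\bigoplus_\gamma\pi_0R_{K_\gamma}\longrightarrow\pi_0R_H
\]
is onto.
\end{prop}

\begin{proof}
The image is an ideal, so it suffices to show that it contains a unit. Choose $b_\gamma$ as in Theorem~\ref{thm:trace}. By Lemma~\ref{lem:powers}, there are a single power $q$ of $p$ and classes $a_\gamma\in\pi_0R_{K_\gamma}$ with $\overline a_\gamma=b_\gamma^q$. Let $a=\sum_\gamma\tr_{K_\gamma}^H(a_\gamma)$. Since $\Bb$ has characteristic $p$,
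\[
\overline a=\sum_\gamma\tr_{K_\gamma}^H(b_\gamma^q)=\Big(\sum_\gamma\tr_{K_\gamma}^H(b_\gamma)\Big)^q=1 .
\]
The ring $B$ is $\m$-adically complete, so $\widehat a$ is a unit. On $E_*R_H=C(\G/H,E_*R)$, the class $a$ acts as multiplication by the invertible function $gH\mapsto g\widehat a$. Thus multiplication by $a$ is an equivalence, and $a$ is a unit.
\end{proof}

Next we define the averaging maps.

\begin{definition}
For $H$ open and $a\in\pi_0R_H$, let $\varphi_a$ be the composite
\[
E^{hH}\longrightarrow E^{hH}\wedge R\xrightarrow{\ a\ }E^{hH}\wedge R\xrightarrow{\ \tr_H^\G\wedge 1\ }R .
\]
\end{definition}

By the description of the transfer on \eqref{eq:morava}, the map $\varphi_a$ induces
\begin{equation}\label{eq:average}
C(\G/H,E_0)\longrightarrow B,\qquad f\longmapsto\sum_{g\in\G/H}f(gH)\cdot g\widehat a .
\end{equation}
For $H\subseteq H'$, linearity and transitivity of the transfer give
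\begin{equation}\label{eq:restrict}
\varphi_a|_{E^{hH'}}\simeq\varphi_{\tr_H^{H'}(a)} .
\end{equation}
In particular, $\varphi_a$ sends the unit to $\tr_H^\G(a)\in\pi_0R$.

To obtain a map out of $E^{hF}$ for a finite group $F$, we need a sequence of classes that is compatible under the transfers.

\begin{warn}
Proposition~\ref{prop:transfer} does not say that the transfer from $U_{i+1}F$ to $U_iF$ is onto. A finite subgroup of $U_iF$ need not be conjugate into $U_{i+1}F$ by an element of $U_iF$. Lemma~\ref{lem:conj} is what allows us to get around this.
\end{warn}

\begin{prop}\label{prop:extend}
Let $F\subset\G$ be a finite subgroup whose order is not divisible by $p^{e+1}$, and put $H_i=U_iF$. For every $a\in\pi_0R_{H_{2+e}}$, there is a map
\[
\varphi\colon E^{hF}\longrightarrow R
\]
whose restriction to $E^{hH_2}$ is homotopic to that of $\varphi_a$.
\end{prop}

\begin{proof}
For $i\geq2$, let $M_i\subseteq\pi_0R_{H_i}$ be the image of the transfer from $H_{i+e}$. We claim that $M_i$ is also the image of the transfer from $H_j$, for every $j\geq i+e$. One inclusion is transitivity.

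For the other, let $\gamma\in H_i$ run over representatives of the double cosets $H_{i+e}\backslash H_i/H_j$, and put
\[
K_\gamma=H_{i+e}\cap\gamma H_j\gamma^{-1}.
\]
For any point $x$, Lemma~\ref{lem:conj} shows that the finite group $I_x\cap H_{i+e}$ is conjugate in $H_i$ to a subgroup of $F\subseteq H_j$. It therefore fixes an element of $H_i/H_j$, which means that it is conjugate in $H_{i+e}$ to a subgroup of some $K_\gamma$. So the $K_\gamma$ cover $H_{i+e}$.

By Proposition~\ref{prop:transfer}, every element of $M_i$ is then a sum of transfers from the $K_\gamma$ to $H_i$. Each $K_\gamma$ is conjugate in $H_i$ to a subgroup of $H_j$, so each summand is a transfer from $H_j$. This proves the claim.

Taking $j=i+e+1$, we see that the transfer maps $M_{i+1}$ onto $M_i$. Start with $a_2=\tr_{H_{2+e}}^{H_2}(a)\in M_2$, and choose inductively $a_{i+1}\in M_{i+1}$ with transfer $a_i$. By \eqref{eq:restrict}, the maps $\varphi_{a_i}\colon E^{hH_i}\to R$ are compatible up to homotopy. By \eqref{eq:colim} and the Milnor sequence, they are the restrictions of a single map $\varphi\colon E^{hF}\to R$. Finally, $\varphi_{a_2}$ is the restriction of $\varphi_a$, again by \eqref{eq:restrict}.
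\end{proof}

We can now prove the general splitting theorem.

\begin{theorem}\label{thm:general}
Let $R$ be an $E$-even ring with finite inertia, at any height and prime. Let $F_1,\dots,F_m$ be finite subgroups of $\G$, and put
\[
T=\prod_\alpha E^{hF_\alpha},\qquad Y=\coprod_\alpha\G/F_\alpha .
\]
\begin{enumerate}
\item There is a unit-preserving map of spectra $T\to R$ if and only if, for every point $x$, a Sylow $p$-subgroup of $I_x$ fixes a point of $Y$.
\item Let $\theta\colon R\to T$ be a map of homotopy ring spectra such that $\theta_*\colon\Bb\to C(Y,k)$ is onto. Then $\theta$ has a section.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $e$ so that no $|F_\alpha|$ is divisible by $p^{e+1}$, and put $H_\alpha=U_{2+e}F_\alpha$.

(1) Suppose that the condition holds. Then the $H_\alpha$ cover $\G$. By Proposition~\ref{prop:transfer}, we can write $1=\sum_\alpha\tr_{H_\alpha}^\G(a_\alpha)$ in $\pi_0R$. Proposition~\ref{prop:extend} gives maps $E^{hF_\alpha}\to R$ that send the unit to $\tr_{H_\alpha}^\G(a_\alpha)$. Their sum is the required map.

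Conversely, a unit-preserving map and a point $x$ give an additive map
\[
\mu\colon C(Y,k)\longrightarrow\Bb\xrightarrow{\ x\ }\kappa
\]
which is $I_x$-invariant and satisfies $\mu(1)=1$. Suppose that a $p$-subgroup $P\subseteq I_x$ has no fixed point in $Y$. By compactness, it has none in the finite set $U_i\backslash Y$ for large $i$. Then $1$ is a sum of characteristic functions which $P$ permutes in orbits of size divisible by $p$. This gives $\mu(1)=0$, a contradiction.

(2) Let $\epsilon_\alpha\in C(Y,k)$ be the characteristic function of $H_\alpha/F_\alpha\subseteq\G/F_\alpha$. It is an $H_\alpha$-invariant idempotent. Choose a preimage in $\Bb$, and multiply together the finitely many elements of its $H_\alpha$-orbit. This gives a preimage of $\epsilon_\alpha$ in $\Bb^{H_\alpha}$. Its powers are again preimages, so Lemma~\ref{lem:powers} provides $a_\alpha\in\pi_0R_{H_\alpha}$ with
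\[
\theta_*(\overline a_\alpha)=\epsilon_\alpha .
\]
Apply Proposition~\ref{prop:extend} to each $a_\alpha$, and let $\varphi\colon T\to R$ be the sum of the resulting maps. We show that $\theta\varphi$ is an equivalence. As $E_*T$ is pro-free, it suffices to show that the induced $\G$-equivariant endomorphism $\psi$ of $E_0T/\m=C(Y,k)$ is bijective.

The group $U_2$ is normal and acts trivially on $k$. Hence
\[
C(Y,k)^{U_2}=\bigoplus_\alpha C(\G/U_2F_\alpha,k),
\]
and the $\alpha$th summand is the image of $E_0E^{hU_2F_\alpha}$. On that summand, $\varphi$ agrees with $\varphi_{a_\alpha}$. So for $f\in C(\G/U_2F_\alpha,k)$, formula \eqref{eq:average} gives
\[
\psi(f)=\sum_{g\in\G/H_\alpha}f(gH_\alpha)\cdot g\epsilon_\alpha=f ,
\]
because $g\epsilon_\alpha$ is the characteristic function of $gH_\alpha/F_\alpha$. Thus $\psi$ is the identity on the $U_2$-invariants.

We finish with the dual form of Nakayama's Lemma. A nonzero discrete $\F_p$-representation of a pro-$p$ group has a nonzero invariant vector. The kernel of $\psi$ has none for $U_2$, so $\psi$ is injective. It also preserves each of the finite sets $C(Y,k)^{U_i}$, whose union is $C(Y,k)$. Therefore $\psi$ is bijective, and $\varphi\circ(\theta\varphi)^{-1}$ is a section of $\theta$.
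\end{proof}

It remains to apply this to the string orientation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=2$, $R=\MU$ and $T=L_{K(2)}\tmf$, and let $\theta\colon R\to T$ be the composite in \eqref{eq:sigma}. By (T1), $T$ has the form required in Theorem~\ref{thm:general}. By Theorem~\ref{thm:inertia}, $R$ has finite inertia.

Theorem~\ref{thm:onto} and Theorem~\ref{thm:general}(2) give a section $\rho$ of $\theta$. By (T2), every finite $p$-subgroup of $\Sn$ fixes a point of $Y$. So Theorem~\ref{thm:general}(1) gives a unit-preserving map $\nu\colon T\to R$. Put
\[
\rho'=\rho+\nu-\rho\theta\nu .
\]
Then $\theta\rho'$ is the identity of $T$, and $\rho'(1)=\rho(1)+1-\rho(1)=1$. This proves the theorem for $\MU$. Composing $\rho'$ with $\MU\to\MStr$ gives a unit-preserving section of $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $R$ be $\MU$ or $\MStr$, and let $\rho'\colon T\to R$ be a unit-preserving section. For any $R$-module $M$, the composite
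\[
M\longrightarrow T\wedge M\xrightarrow{\ \rho'\wedge1\ }R\wedge M\longrightarrow M
\]
is the identity. Taking $M=\MStr\wedge X$ proves (1). The equivalence displayed there is the Thom isomorphism given by $\sigma$.

There are unit-preserving maps $R\to T$ and $T\to R$, so the Hurewicz maps for $R$ and $T$ have the same kernel. We have just seen that every $R$-module is a retract of a $T$-module, and every $T$-module is an $R$-module. Hence $R$ and $T$ define the same class of injective spectra. An Adams spectral sequence depends from $E_2$ on only on this class \cite{Miller}, which proves (2).
\end{proof}

\begin{thebibliography}{DFHH}

\bibitem[ABP]{ABP} D.~W. Anderson, E.~H. Brown, Jr. and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967).

\bibitem[AHR]{AHR} M.~Ando, M.~J. Hopkins and C.~Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.

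\bibitem[AHS]{AHS} M.~Ando, M.~J. Hopkins and N.~P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001).

\bibitem[BH]{BH} T.~Barthel and D.~Heard, \emph{The $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence}, Topology Appl. 206 (2016).

\bibitem[BBH]{BBH} A.~Beaudry, I.~Bobkova and H.-W. Henn, \emph{The duality resolution at $n=p=2$}, arXiv preprint, 2025.

\bibitem[Beh]{Behrens} M.~Behrens, \emph{Buildings, elliptic curves, and the $K(2)$-local sphere}, Amer. J. Math. 129 (2007).

\bibitem[BG]{BG} I.~Bobkova and P.~G. Goerss, \emph{Topological resolutions in $K(2)$-local homotopy theory at the prime $2$}, J. Topol. 11 (2018).

\bibitem[Bou]{Bourbaki} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[Bre]{Breen} L.~Breen, \emph{Fonctions th\^eta et th\'eor\`eme du cube}, Lecture Notes in Math. 980, Springer, 1983.

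\bibitem[CHR]{CHR} S.~U. Chase, D.~K. Harrison and A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965).

\bibitem[Dev1]{Dev1} S.~K. Devalapurkar, \emph{The Ando--Hopkins--Rezk orientation is surjective}, arXiv preprint, 2019.

\bibitem[Dev2]{Dev2} S.~K. Devalapurkar, \emph{Higher chromatic Thom spectra via unstable stable homotopy theory}, Algebr. Geom. Topol. 24 (2024).

\bibitem[DH]{DH} E.~S. Devinatz and M.~J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem[DFHH]{DFHH} C.~L. Douglas, J.~Francis, A.~G. Henriques and M.~A. Hill (eds.), \emph{Topological modular forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem[GHMR]{GHMR} P.~Goerss, H.-W. Henn, M.~Mahowald and C.~Rezk, \emph{A resolution of the $K(2)$-local sphere at the prime $3$}, Ann. of Math. 162 (2005).

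\bibitem[Hen]{Henn} H.-W. Henn, \emph{The centralizer resolution of the $K(2)$-local sphere at the prime $2$}, Contemp. Math. 729 (2019).

\bibitem[Hew]{Hewett} T.~Hewett, \emph{Finite subgroups of division algebras over local fields}, J. Algebra 173 (1995).

\bibitem[HS]{HSa} M.~Hovey and H.~Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. 60 (1999).

\bibitem[Lau]{Laures} G.~Laures, \emph{$K(1)$-local topological modular forms}, Invent. Math. 157 (2004).

\bibitem[LS]{LS} G.~Laures and B.~Schuster, \emph{Towards a splitting of the $K(2)$-local string bordism spectrum}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem[Mat]{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).

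\bibitem[Mil]{Miller} H.~R. Miller, \emph{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra 20 (1981).

\bibitem[Tok]{Tokic} L.~Tokic, \emph{$K(2)$-local splittings of finite Galois extensions of $MU\langle6\rangle$ and $MString$}, arXiv preprint.

\end{thebibliography}

\end{document}
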